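# A short proof of Brunn–Minkowski bounds for sums of linear transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of both parts of the main theorem of Lopez Bruch, Jing and Mudgal on sums $L_1A+\dots+L_kA$. This includes a new proof of the Conlon–Lim theorem for two summands. The only result we quote is the Plünnecke–Ruzsa inequality. The proof also gives an explicit exponent in the error term of the uniform bound.

## 1. Introduction

Let $\mathbb F$ be $\mathbb Q$ or $\mathbb R$. Matrices $L_1,\dots,L_k\in \mathrm{GL}_d(\mathbb F)$ are *$\mathbb F$-irreducible* if there are no subspaces $U,V\subset\mathbb F^d$ with $0<\dim U=\dim V<d$ and $L_iU\subseteq V$ for all $i$. Integer matrices $L_1,\dots,L_k$ are *coprime* if $|\det G\det H|\ge1$ whenever $G,H\in\mathrm{GL}_d(\mathbb Q)$ and all the $GL_iH$ are integer matrices.

The following is the main theorem of Lopez Bruch, Jing and Mudgal [9, Theorem 1.2].

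**Theorem 1.** *Let $L_1,\dots,L_k\in\mathrm{GL}_d(\mathbb F)$ be $\mathbb F$-irreducible, and let $A\subset\mathbb R^d$ be finite.*

*(a) There is $\delta=\delta(d,k)>0$ such that*
$$|L_1A+\dots+L_kA|\ge k^d|A|-O_{d,k}(|A|^{1-\delta}).$$

*(b) Suppose that $\mathbb F=\mathbb Q$, that $k$ is even, and that each pair $L_{2j-1},L_{2j}$ is a $\mathbb Q$-irreducible, coprime pair of integer matrices. Then*
$$|L_1A+\dots+L_kA|\ge\Big(\sum_{i=1}^k|\det L_i|^{1/d}\Big)^d|A|-O(|A|^{1-\delta'}),$$
*where $\delta'>0$ and the implied constant depend only on the matrices.*

### Previous work

Bukh [1] found the main term for integer dilates in dimension one. The first results in dimension two are due to Mudgal [10] and to Krachun and Petrov [8].

Conlon and Lim [2] proved (b) for $k=2$. They use Freiman's theorem, compressions, the continuous Brunn–Minkowski inequality and a non-concentration estimate for hyperplanes. These feed into a bootstrapping argument with a case analysis in finite quotients of $\mathbb Z^d$. The proof of (a) in [9] uses the same four tools, and the proof of (b) there quotes the theorem of [2]. Conlon and Lim [3] later determined the optimal leading constant for two summands, with error $o(|A|)$.

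The strongest results for integer matrices are due to Yan.

- In [13], Yan obtains the error $O(|A|^{1-1/d})$ for $k=2$. The proof starts from the theorem of [2] and uses the discrete Brunn–Minkowski theorem of van Hintum, Keevash and Tiba [7], which rests on Freiman's theorem.
- In [14], Yan proves the bound in (b), with this optimal error, for every irreducible coprime integer family and every finite $A\subset\mathbb Z^d$. The proof uses Freiman's theorem, a lattice construction that models $A$ in a box, the compression inequality of [9], a Brascamp–Lieb inequality for finite groups, and a limiting argument in a profinite group. The implied constant depends on the matrices.

### What is new

We prove all of Theorem 1, including the case $k=2$ of (b), without any of the tools just listed. Two short arguments replace them.

1. A pigeonhole argument for the doubling map gives a progression of polynomial length whose addition to the sumset costs only a power of $\log|A|$ (Lemma 3). This replaces Freiman's theorem and the hyperplane estimate.
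2. After the normalisation $L_1+L_2=1$, we make one pass down a tree of residue classes, always selecting a least populated class (Section 5). This replaces the bootstrapping and its case analysis.

For $k\ge2$ we obtain the explicit value
$$\delta=\frac1{6d\log_2k}$$
in (a), uniformly over all real or rational irreducible families. In general $\delta$ cannot exceed $1/d$ [14, §1]. We do not recover Yan's optimal exponent, or the extension of (b) to all coprime families. Neither is part of Theorem 1.

### Tools and conventions

Logarithms are to base $2$, and $[m]=\{0,1,\dots,m-1\}$. In Sections 1–4, $sY$ denotes the $s$-fold sumset of $Y$ when $s$ is a positive integer. We use three standard facts about finite non-empty sets.

- **Plünnecke–Ruzsa inequality** (see [11] for a short proof). In an abelian group, $|A+A'|\le K|A'|$ implies $|sA-tA|\le K^{s+t}|A'|$.
- **Ruzsa covering** [12]. If $|A+Y|\le K|A|$, then $Y\subseteq X+A-A$ for some $X$ with $|X|\le K$. To see this, take a maximal $X\subseteq Y$ for which the sets $x+A$ are disjoint.
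- **Sums on the line.** If $Y_i\subset\mathbb R$, then $|Y_1+\dots+Y_k|\ge\sum|Y_i|-(k-1)$. To see this, start from the sum of the minima and increase one summand at a time.

In proving Theorem 1 we may assume that $k\ge2$ and $n:=|A|\ge2$.

We may also assume that $A\subset\mathbb F^d$. Indeed, if $\mathbb F=\mathbb Q$, choose a $\mathbb Q$-linear map $\mathbb R\to\mathbb Q$ that kills none of the finitely many non-zero coordinates of points of $A-A$. Applied coordinatewise, it is injective on $A$ and commutes with every $L_i$. It therefore preserves $|A|$ and does not increase $|\sum L_iA|$.

## 2. A discrete Brunn–Minkowski inequality

For a finite set $Y$ and a vector $b\ne0$, let $\partial_b(Y)$ be the number of cosets of $\mathbb Zb$ that meet $Y$. Each such coset contains at least $m$ points of $Y+[m]b$, so
$$\partial_b(Y)\le |Y+[m]b|/m. \tag{1}$$
Given a basis $b_1,\dots,b_d$, put $\partial(Y)=\sum_j\partial_{b_j}(Y)$.

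Versions of the next lemma are proved by compressions in [6, 2, 9]. We prove it directly, by adapting the classical level-set proof of the Prékopa–Leindler inequality (see [5]).

**Lemma 2.** *Let $A_1,\dots,A_k\subset\mathbb R^d$ be finite and non-empty, with sum $S$. For every basis of $\mathbb R^d$,*
$$|S|+k^d\,\partial(S)\ge\Big(\sum_i|A_i|^{1/d}\Big)^d.$$

*Proof.* Put $\lambda_i=|A_i|^{1/d}/\sum_j|A_j|^{1/d}$. All functions below are non-negative and finitely supported. For a function $h$ on $\mathbb R$, let
$$Th=\sum_xh(x)+(k-1)\max_xh(x).$$
Suppose that functions $h,f_1,\dots,f_k$ on $\mathbb R$ satisfy
$$h(x_1+\dots+x_k)\ge\prod_if_i(x_i)^{\lambda_i}\quad\text{for all }x_1,\dots,x_k. \tag{2}$$
We claim that
$$Th\ge\prod_i\Big(\lambda_i^{-1}\sum_xf_i(x)\Big)^{\lambda_i}. \tag{3}$$

This is trivial if some $f_i$ is identically zero. Otherwise, by homogeneity, assume that $\max f_i=1$ for all $i$, so that $\max h\ge1$. For $0<t<1$, the set $\{h>t\}$ contains the sum of the non-empty sets $\{f_i>t\}$. Hence
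$$|\{h>t\}|+k-1\ge\sum_i|\{f_i>t\}|.$$
Integrating over $0<t<1$ gives $Th\ge\sum_i\sum_xf_i(x)$. The weighted AM–GM inequality now gives (3).

Take coordinates in the given basis. The functions $h=1_S$ and $f_i=1_{A_i}$ satisfy (2) on $\mathbb R^d$. By (3), condition (2) persists when we eliminate a coordinate by applying $T$ to $h$ and $\lambda_i^{-1}\sum$ to $f_i$ in that coordinate. After $d$ steps we obtain
$$T_d\cdots T_11_S\ge\prod_i(\lambda_i^{-d}|A_i|)^{\lambda_i}=\Big(\sum_i|A_i|^{1/d}\Big)^d,$$
where $T_j$ denotes $T$ acting in coordinate $j$.

By subadditivity of the maximum, the left side is at most a sum of $k^d$ terms. Each term applies either a sum or a maximum to $1_S$ in each coordinate. One term is $|S|$. Any other term has a maximum in some coordinate $j$. Replacing its other maxima by sums, and moving this maximum innermost, can only increase it. The result is the number of lines parallel to $b_j$ that meet $S$, which is at most $\partial(S)$. ∎

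## 3. Long progressions from the pigeonhole principle

**Lemma 3.** *Let $k,K\ge2$, and let $\theta_1=I,\theta_2,\dots,\theta_k\in\mathrm{GL}_d(\mathbb F)$. Let $A\subset\mathbb F^d$ have size $n\ge2$, and suppose that $S=\sum_i\theta_iA$ has size at most $Kn$. Let $W$ be a finite list of non-commutative polynomials in the $\theta_i$ with rational coefficients.*

*Then there are a non-zero $v\in\mathbb F^d$ and an integer $m\ge n^{1/(5\log K)}$ such that the progression $P=\sum_{w\in W}[m]\,wv$ satisfies*
$$|S+P|\le n(2\log n)^{\kappa}.$$
*Here $\kappa$ depends only on $K$, $k$ and the formal polynomials in $W$, and not on the matrices $\theta_i$.*

Step 2 below is in the spirit of Croot, Ruzsa and Schoen [4], and binary expansions were used for sums of dilates by Bukh [1]. Step 3 is the standard polynomial-growth consequence of Ruzsa's covering argument [12].

*Proof.* A common denominator can be absorbed into $v$, so we may assume that the polynomials have integer coefficients.

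*Step 1: covering.* Let $B=A-A$. For $i\ge2$ we have $|A+\theta_iA|\le Kn=K|\theta_iA|$. The Plünnecke–Ruzsa inequality gives $|A+B+B|=|3A-2A|\le K^5n$. Thus $n\le|B|\le K^5n$, and Ruzsa covering gives a set $X$ with
$$B+B\subseteq X+B,\qquad |X|\le K^5. \tag{4}$$

Call a set *small* if it is covered by $O_{K,k,W}(1)$ translates of $B$. By (4) and $B=-B$, the sum and difference of two small sets are small. Each $\theta_iA$ is small, trivially for $i=1$ and by Ruzsa covering for $i\ge2$. So $\theta_iB=\theta_iA-\theta_iA$ is small, and hence $\theta_i$ maps small sets to small sets. Applying these rules a bounded number of times, we see that
$$Y=S+\sum_{w\in W}w(B-B)$$
is small.

*Step 2: doubling.* By (4), for each $x\in B$ we can write
$$2x=\xi(x)+\varphi(x)\quad\text{with }\xi(x)\in X,\ \varphi(x)\in B.$$
Let $\ell=\lceil\log n/(5\log K)\rceil$ and $m=2^\ell$. Then $m\ge n^{1/(5\log K)}$ and $1\le\ell\le\log n$.

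As $x$ ranges over $B$, the sequence $(\xi(\varphi^jx))_{0\le j<\ell-1}$ takes at most $K^{5(\ell-1)}<n\le|B|$ values. So two distinct points $x,y\in B$ have the same sequence. Put $v=x-y$. Induction on $j$ gives
$$2^jv=\varphi^jx-\varphi^jy\in B-B\qquad(0\le j<\ell).$$
Since $0\in B-B$, binary expansion gives $[m]v\subseteq\ell(B-B)$. Therefore $S+P$ lies in a translate of $\ell Y$.

*Step 3: polynomial growth.* Write $Y\subseteq X'+B$, where $X'\supseteq X$ and $|X'|=O_{K,k,W}(1)$. By (4),
$$\ell Y\subseteq\ell X'+(\ell-1)X+B\subseteq(2\ell-1)X'+B.$$
A sum of $2\ell-1$ elements of $X'$ is determined by how often each element is used. Hence
$$|S+P|\le|\ell Y|\le(2\ell)^{|X'|}K^5n\le n(2\log n)^\kappa$$
for a suitable $\kappa=\kappa(K,k,W)$. ∎

## 4. Proof of Theorem 1(a)

**Proposition 4.** *Let $k,K\ge2$, and let $L_1,\dots,L_k\in\mathrm{GL}_d(\mathbb F)$ be $\mathbb F$-irreducible. Let $A\subset\mathbb F^d$ have size $n\ge2$, and suppose that $S=\sum_iL_iA$ has size at most $Kn$. If $S=A_1+\dots+A_s$ with $s\le k$, then*
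$$|S|\ge\Big(\sum_{i=1}^s|A_i|^{1/d}\Big)^d-O_{d,k,K}\big(n^{1-1/(6\log K)}\big).$$

*Proof.* Apply $L_1^{-1}$ to $S$ and to the $A_i$, so that $S=\sum\theta_iA$ with $\theta_i=L_1^{-1}L_i$. The $\theta_i$ have no common invariant subspace $U$ other than $0$ and $\mathbb F^d$, since such a $U$ satisfies $L_iU\subseteq L_1U$ for all $i$.

Apply Lemma 3 with $W$ the list of all words of length less than $d$ in the $\theta_i$, including the empty word. Let $U_t$ be the $\mathbb F$-span of the vectors $wv$, where $w$ is a word of length at most $t$. Then $\dim U_0=1$. If $U_{t+1}=U_t$, then $U_t$ is invariant and so equals $\mathbb F^d$. It follows that $U_{d-1}=\mathbb F^d$.

We can therefore choose a basis $b_1,\dots,b_d$ among the vectors $wv$ with $w\in W$. Since $[m]b_j\subseteq P$, inequality (1) gives
$$\partial(S)\le \frac{d\,|S+P|}{m}\le d\,n^{1-1/(5\log K)}(2\log n)^\kappa,$$
where $\kappa=\kappa(d,k,K)$. Now apply Lemma 2. ∎

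To prove (a), we may assume that $|\sum L_iA|\le k^dn$. Proposition 4 with $K=k^d$ and $A_i=L_iA$ then gives the result, with $\delta=1/(6d\log k)$. ∎

## 5. Two coprime matrices

We now reprove the theorem of Conlon and Lim. The observation that a least populated residue class gives a favourable Brunn–Minkowski bound comes from their bootstrapping argument [2, §§3–4].

**Proposition 5.** *Let $L_1,L_2$ be a $\mathbb Q$-irreducible, coprime pair of nonsingular integer matrices. There is $\sigma>0$ such that every $A\subset\mathbb Q^d$ of size $n\ge2$ satisfies*
$$|L_1A+L_2A|\ge\big(|\det L_1|^{1/d}+|\det L_2|^{1/d}\big)^dn-O(n^{1-\sigma}).$$
*Both $\sigma$ and the implied constant depend only on $L_1,L_2$.*

*Proof.* If both determinants are $\pm1$, this is Theorem 1(a). Assume otherwise.

**Step 1: normalisation.** The matrix $\theta=L_1^{-1}L_2$ has no invariant subspace other than $0$ and $\mathbb Q^d$. The kernel of any element of $E=\mathbb Q[\theta]$ is invariant, so $E$ is a field. For $v\ne0$, the space $Ev$ is invariant, so $x\mapsto xv$ is an isomorphism $E\to\mathbb Q^d$. In particular, $E$ has degree $d$.

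We have $\theta\ne-1$. Otherwise, coprimality with $G=L_1^{-1}$ and $H=I$ would force both determinants to be $\pm1$. Thus $D=L_1+L_2=L_1(1+\theta)$ is invertible. Put
$$\alpha=D^{-1}L_1=(1+\theta)^{-1},\qquad\beta=D^{-1}L_2=1-\alpha,\qquad R=\mathbb Z[\alpha].$$
Then $E=\mathbb Q(\alpha)$. Let $g(x)=c\det(xI-\alpha)$, with $c>0$, be the primitive integer minimal polynomial of $\alpha$. Gauss's lemma gives $R\cong\mathbb Z[x]/(g)$. Therefore
$$p:=[R:\alpha R]=|g(0)|=c|\det\alpha|,\qquad q:=[R:\beta R]=|g(1)|=c|\det\beta|.$$

Let $Q$ be the matrix with columns $u,\alpha u,\dots,\alpha^{d-1}u$, for some non-zero $u\in\mathbb Q^d$. The companion matrix $Q^{-1}\alpha Q$ is integral apart from its last column, whose entries lie in $c^{-1}\mathbb Z$. The same then holds for $Q^{-1}\beta Q$. So, with $\Delta=\mathrm{diag}(1,\dots,1,c)$, both matrices $(DQ)^{-1}L_i(Q\Delta)$ are integral. Coprimality gives $c\ge|\det D|$, and hence
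$$p\ge|\det L_1|,\qquad q\ge|\det L_2|.$$

Put $\Lambda=(p^{1/d}+q^{1/d})^d$ and
$$S=\alpha A+\beta A=\alpha(A+\theta A)=D^{-1}(L_1A+L_2A).$$
It suffices to prove that $|S|\ge\Lambda n-O(n^{1-\sigma})$. We may assume that $|S|\le\Lambda n$.

**Step 2: the progression.** Let $r=pq\ge2$, and write $r^jR$ for the ideal generated by $r^j$. Since $p\in\alpha R$ and $q\in\beta R$, we have $r\in\alpha R\cap\beta R$. The index $N=[R:rR]$ satisfies
$$2\le\max(p,q)\le N\le r^d.$$
The upper bound holds because every finitely generated subgroup of $R$ is free of rank at most $d$, and so meets at most $r^d$ cosets of $rR$.

Let $W\subset R$ consist of $1,\alpha,\dots,\alpha^{d-1}$ and a set of representatives for $R/rR$. Each element of $W$ is a rational polynomial in $\theta$. Apply Lemma 3 to $A+\theta A$ with $K=\Lambda$, obtaining $v$ and $m$.

Identify $E$ with $\mathbb Q^d$ by $x\mapsto xv$. Then $A\subset E$, $v=1$ and $P=\sum_{w\in W}[m]w\subset R$. Define $\partial$ using the basis $b_i=\alpha^i\in R$, $1\le i\le d$, and put $M=n(2\log n)^\kappa$. Since $S+[m]b_i\subseteq\alpha(A+\theta A+P)$, Lemma 3 and (1) give
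$$|A+P|\le M,\qquad\partial(S)\le dM/m. \tag{5}$$

Let $J\ge0$ be the largest integer with $r^{dJ}\le\sqrt m$. Then $N^J\le\sqrt m$, and we claim that
$$P\text{ meets every coset of }r^JR\text{ in }R. \tag{6}$$
Indeed, each coset contains an element $\sum_{j<J}t_jr^j$ with all $t_j\in W$. After collecting equal digits, each $w\in W$ has a non-negative integer coefficient less than $r^J\le m$.

**Step 3: selecting cells.** For $0\le j\le J$, call a coset of $r^jR$ in $E$ a *cell of level $j$*. A cell of level $j<J$ splits into $N$ cells of level $j+1$, its *children*.

Declare all cells of level $0$ *active*. In each active cell of level less than $J$, *select* one child containing the fewest points of $A$, and declare the other $N-1$ children active.

The selected cells and the active cells of level $J$ together partition $E$. Each cell of level $0$ contains at most $N^J$ selected cells, and exactly $(N-1)^J$ active cells of level $J$. We need three estimates.

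*(i) Each selected cell gives the required growth.* Let $C=x+r^jR$ be selected, so that $j\ge1$. Put
$$C_\alpha=x+\alpha^{-1}r^jR,\qquad C_\beta=x+\beta^{-1}r^jR.$$
We have $r^jR\subseteq\alpha^{-1}r^jR\subseteq r^{j-1}R$, and the first inclusion has index $p$. So $C_\alpha$ is a union of $p$ children of the parent of $C$. Likewise, $C_\beta$ is a union of $q$ of them. By the choice of $C$,
$$|A\cap C_\alpha|\ge p|A\cap C|,\qquad|A\cap C_\beta|\ge q|A\cap C|.$$
Since $\alpha+\beta=1$, we have $\alpha C_\alpha+\beta C_\beta=C$. Thus $S\cap C$ contains $\alpha(A\cap C_\alpha)+\beta(A\cap C_\beta)$. As $\partial$ is monotone under inclusion, Lemma 2 gives
$$|S\cap C|+2^d\partial(S\cap C)\ge\Lambda|A\cap C|. \tag{7}$$
This also holds, trivially, when $A\cap C$ is empty.

*(ii) The selected cells contain almost all of $A$.* Let $C$ be a cell of level $J$ inside a cell $C_0$ of level $0$. By (6), the set $A+P$ contains a translate of $A\cap C$ in each of the $N^J$ cells of level $J$ in $C_0$. Hence
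$$|A\cap C|\le N^{-J}|(A+P)\cap C_0|.$$
Summing over the active cells of level $J$, we find that they contain at most $(1-1/N)^J|A+P|$ points of $A$ in total. By (5),
$$\sum_{C\text{ selected}}|A\cap C|\ge n-(1-1/N)^JM. \tag{8}$$

*(iii) The total error is small.* Since $b_i\in R$, a coset of $\mathbb Zb_i$ lies in a single cell of level $0$. It therefore meets at most $N^J$ selected cells. By (5),
$$\sum_{C\text{ selected}}\partial(S\cap C)\le N^J\partial(S)\le dM/\sqrt m. \tag{9}$$

Sum (7) over the selected cells, which are disjoint, and use (8) and (9). This gives
$$|S|\ge\Lambda n-M\big(\Lambda(1-1/N)^J+2^dd\,m^{-1/2}\big).$$
Here $m\ge n^{1/(5\log\Lambda)}$ and $J>\log m/(2d\log r)-1$. So the factor multiplying $M$ is $O(n^{-2\sigma})$ for some $\sigma>0$ depending only on $L_1,L_2$. Since $M=O(n^{1+\sigma})$, the proposition follows. ∎

## 6. Proof of Theorem 1(b)

We group the summands in pairs, as in [9]. Put $a_i=|\det L_i|^{1/d}$ and $K=(\sum_ia_i)^d\ge2$. We may assume that $n$ is large in terms of the matrices, and that $|\sum_iL_iA|\le Kn$.

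For $1\le j\le k/2$, let $A_j=L_{2j-1}A+L_{2j}A$. By Proposition 5, there are $\sigma>0$ and $\varepsilon=O(n^{-\sigma})$, with $0\le\varepsilon<1$, such that
$$|A_j|\ge(1-\varepsilon)(a_{2j-1}+a_{2j})^dn\qquad\text{for all }j.$$
Hence $(\sum_j|A_j|^{1/d})^d\ge(1-\varepsilon)Kn$. Proposition 4, applied to the decomposition $\sum_iL_iA=\sum_jA_j$, gives
$$\Big|\sum_iL_iA\Big|\ge Kn-O(n^{1-\delta'}),\qquad\delta'=\min\Big\{\sigma,\frac1{6\log K}\Big\}.$$
This completes the proof of Theorem 1. ∎
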